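# Local Higher-Spin Poisson Sigma Models for Arbitrary $\lambda$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The higher-spin symmetric SYK models call for a two-dimensional gravity in which the gauge fields of $\mathfrak{gl}[\lambda]$ interact with scalar matter. Two candidates were recently proposed. Model A exists for all $\lambda$, but has no known action or local form. Model B has both, but is known only at $\lambda=1/2$ and has a doubled spectrum. We construct a local Poisson sigma-model for every $\lambda$, including the SYK values $\lambda=0,1$, without doubling. Its Poisson structure is explicit and polynomial, and the backreaction of matter cannot be removed by a local change of coordinates. For $\lambda\neq0$ the model is the only local single-trace one, and Model B is equivalent to a special case of the construction. Model A maps into it by a formal field transformation, which supplies an action for Model A at non-integer $\lambda$.

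## 1 Introduction

Holography is most tractable when a large symmetry constrains both sides of the duality. For $AdS_2/CFT_1$, natural examples are the SYK-type models with higher-spin symmetry. Their singlet bilinears have dimensions $\Delta_n=n+1-\lambda$. The nearly-free model corresponds to $\lambda=0$, the free and double-scaled models to $\lambda=1$, and generalized free fields to any $\lambda$ [1].

The kinematics of the bulk dual was worked out by Alkalaev and Bekaert [2, 3]. It is a BF theory for the extended higher-spin algebra $\mathrm{Mat}[\lambda]\rtimes\mathbb Z_2$. It contains Jackiw–Teitelboim (JT) gravity, its higher-spin partners and scalar matter, but the matter does not act back on gravity.

Bekaert, Sharapov and Skvortsov [1] introduced backreaction in two ways. Model A applies the formalism of [4] to a deformation $\mathcal A[\lambda,\nu]$ of the extended algebra. Model B is a perturbatively local Poisson sigma-model built on the vertices of chiral higher-spin gravity [5], which exist for the Weyl algebra and thus fix $\lambda=1/2$. An action for Model A and an extension of Model B to other $\lambda$ were left as open problems. Later work treats the flat limit, with interactions at the level of formal equations [6], and the structure of the Weyl-algebra vertices [7]. To our knowledge, neither problem has been solved.

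In this paper we construct a third theory, Model C. The idea is to let the zero-form $C$ be a function of words in two oscillators $x,y$ that obey *no* commutation relation. The relation $yx-xy=c$ is then replaced by a quadratic constraint,
$$
C\big(a\,(yx-xy-c)\,b\big)=g\,C(a)\,C(b)\,,
$$
where $g$ is the coupling constant. This leads to the following results.

1. **Existence and locality.** For all $\lambda,\nu$ there is an explicit Poisson structure deforming the linear one on $\mathcal A[\lambda,\nu]^*$. The bracket of components of spins $s_1,s_2$ is a polynomial of degree at most $s_1+s_2-1$.
2. **Backreaction.** The gravitational bracket is exactly $\{C(e_+),C(e_-)\}=\Phi+(\nu+\frac g2\varphi)\chi$, where $\Phi$ is the dilaton and $\varphi,\chi$ are matter fields. On the $AdS_2$ vacuum, $\nu=0$, the term $\varphi\chi$ is nontrivial for every $\lambda$.
3. **Uniqueness.** For $\lambda\neq0$ and $\nu=0$, every local single-trace Poisson deformation of the BF theory is equivalent to Model C for one value of $g$. This includes Model B.
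4. **Model A.** For $\lambda\ne0$, a formal field transformation maps Model A into Model C. For $\lambda\notin\mathbb Z$, the pull-back of the action is an action for Model A.

Several tools are borrowed. We use the quiver description of noncommutative Kleinian singularities [8], the moment map of Nakajima varieties [9] and the double bracket of a quiver [10]. For the one-vertex quiver, Costello [11] showed that functions on these varieties quantize, at large rank, to a deformation of $U(\mathfrak{gl}_N\otimes\text{Weyl algebra})$, and he proved a uniqueness theorem for it. Such deformed double current algebras, including versions with a finite group, were studied in [12]. Our Poisson algebra is a classical relative of them. There is also a general theorem that smooth Calabi–Yau algebras carry pre-Calabi–Yau structures [13]. It points to the existence of a model for $\lambda\neq0$, but our construction is independent of it and also covers $\lambda=0$.

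The paper is organized as follows. Section 2 gives an oscillator realization of the extended algebra. Model C is constructed in Section 3 and compared with Models A and B in Section 4. Section 5 contains conclusions, and three appendices contain the longer computations.

## 2 Some facts about the extended higher-spin algebra

### 2.1 The algebra and its BF-model

We work over $\mathbb K=\mathbb R$ or $\mathbb C$. The algebra $\mathcal A[\lambda,\nu]$ is defined by
$$
\begin{gathered}
[h,e_\pm]=\pm e_\pm\,,\qquad [e_+,e_-]=(1+\nu k)h\,,\qquad ke_\pm=-e_\pm k\,,\qquad kh=hk\,,\qquad k^2=1\,,\\
e_+e_-+e_-e_++h^2+\tfrac\nu2k+\tfrac{\nu^2}4=\tfrac14(\lambda^2-1)\,.
\end{gathered}\tag{2.1}
$$
The term $\frac\nu2k$ is printed with the opposite sign in [1]. The sign above is forced by centrality, because $[e_+,e_+e_-+e_-e_++h^2]=\nu ke_+$ and $[e_+,k]=-2ke_+$. At $\nu=0$ one recovers $\mathrm{Mat}[\lambda]\rtimes\mathbb Z_2$, with Lorentz generator $h$ and transvections $e_\pm$.

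For an associative algebra $A$, put $\mathfrak g=A\otimes\mathrm{Mat}_N$. The BF action is
$$
S_0=\int\langle C,\,d\omega-\omega\star\omega\rangle\,,\tag{2.2}
$$
with $\omega$ valued in $\mathfrak g$ and $C$ in the dual $\mathfrak g^*$, as in Model B and in [6]. The minimal spectrum corresponds to $A=\mathrm{Mat}[\lambda]\rtimes\mathbb Z_2$ and $N=1$.

**The matter module.** Matter is described by the components $C(fk)$ with $f\in\mathrm{Mat}[\lambda]$. One has $[e_\pm,fk]=(e_\pm f+fe_\pm)k$. On leading symbols this is multiplication by $2e_\pm$ in
$$
\mathbb K[e_+,e_-,h]/(2e_+e_-+h^2)=\mathbb K[e_+,e_-]\oplus h\,\mathbb K[e_+,e_-]\,.\tag{2.3}
$$
Hence the elements $\mathrm{ad}_{e_+}^m\mathrm{ad}_{e_-}^n(k)$ and $\mathrm{ad}_{e_+}^m\mathrm{ad}_{e_-}^n(hk)$ form a basis of $\mathrm{Mat}[\lambda]k$. As an $\mathfrak{sl}_2$-module, it is two copies of $\mathcal U(\mathfrak{sl}_2)/\mathcal U(\mathfrak{sl}_2)h$. We will use two consequences:

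- On $AdS_2$, the free equations express $C(fk)$ through at most $\deg f$ derivatives of the scalars $C(k)$ and $C(hk)$.
- An $\mathfrak{sl}_2$-invariant functional can take arbitrary values on $k$ and $hk$.

### 2.2 Oscillator realization

Let $F$ be generated by $x$, $y$ and orthogonal idempotents $\epsilon_j$, $j\in\mathbb Z_\ell$, subject to
$$
\sum_j\epsilon_j=1\,,\qquad x\epsilon_j=\epsilon_{j+1}x\,,\qquad \epsilon_jy=y\epsilon_{j+1}\,.
$$
This is the path algebra of the doubled cyclic quiver, with arrows $x_j=x\epsilon_j$ and $y_j=\epsilon_jy$. It has a basis of *paths*, that is, words in $x,y$ multiplied by some $\epsilon_j$. Given numbers $\sigma_j$, define
$$
H=F/(r)\,,\qquad r=yx-xy-c\,,\qquad c=\sum_jc_j\epsilon_j\,,\qquad c_j=1+\sigma_j-\sigma_{j+1}\,.\tag{2.4}
$$
The ordered paths $x^my^n\epsilon_j$ form a basis of $H$. The element $E=xy+\sum_j\sigma_j\epsilon_j$ satisfies $[E,x]=x$ and $[E,y]=-y$.

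Let $p$ be the sum of the $\epsilon_j$ with even $j$, and let $A=pHp$. Unless stated otherwise, we take $\ell=4$ and
$$
\begin{aligned}
(\sigma_j)&=(1-\lambda+\nu,\ \lambda-\nu,\ 1-\lambda-\nu,\ \lambda+\nu)\,,\\
(c_j)&=(2-2\lambda+2\nu,\ 2\lambda,\ 2-2\lambda-2\nu,\ 2\lambda)\,.
\end{aligned}\tag{2.5}
$$
Put
$$
k=\epsilon_0-\epsilon_2\,,\qquad h=\tfrac12Ep\,,\qquad e_+=\tfrac1{\sqrt8}\,x^2p\,,\qquad e_-=-\tfrac1{\sqrt8}\,y^2p\,.
$$
From $xy\epsilon_j=(E-\sigma_j)\epsilon_j$ and $yx\epsilon_j=(E+1-\sigma_{j+1})\epsilon_j$ one finds
$$
x^2y^2p=(2h-1-\nu k)^2-\lambda^2\,,\qquad y^2x^2p=(2h+1+\nu k)^2-\lambda^2\,,
$$
and (2.1) follows.

The abstract algebra (2.1) is spanned by $h^ne_\pm^m(1\pm k)$, with the two signs independent. The leading terms of their images run once through the basis of $pHp$. Therefore $A\simeq\mathcal A[\lambda,\nu]$. This also proves the Poincaré–Birkhoff–Witt property assumed in [1].

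In the same way, $\ell=2$ with $(\sigma_j)=(1-\lambda,\lambda)$ gives $A=\mathrm{Mat}[\lambda]$. This is the usual deformed oscillator realization.

## 3 A local higher-spin gravity with backreaction

Sections 3.1–3.3 apply to both $\ell=2$ and $\ell=4$, and to any $N$.

### 3.1 Target space

Call a path *even* if both its endpoints are even. To every even path $u$ we attach an $N\times N$ matrix of variables $C_{\alpha\beta}(u)$. We set $C(u)=0$ on other paths and extend $C$ linearly to $F$.

Let $\mathcal P$ be the polynomial ring in these variables. Let $\mathcal I\subset\mathcal P$ be the ideal generated by the entries of
$$
R(a,b)=C(a\,r\,b)-g\sum_jC(a\epsilon_j)\,C(\epsilon_jb)\,,\qquad a,b\in F\,.
$$
For composable paths $a,b$, the constraint $R(a,b)=0$ reads
$$
C(a\,yx\,b)=C(a\,S\,b)+g\,C(a)\,C(b)\,,\qquad S=xy+c\,.\tag{3.1}
$$

*The quotient $\mathcal P/\mathcal I$ is the free polynomial ring in the variables $C_{\alpha\beta}(x^my^n\epsilon_j)$ with $m+n$ and $j$ even.*

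The proof is a diamond-lemma argument. Order paths by length, and then by the number of pairs in which a $y$ stands to the left of an $x$. The right-hand side of (3.1) involves only smaller paths. Repeated use of (3.1) therefore expresses every $C(u)$ as a polynomial in the ordered variables.

It remains to show that the result does not depend on which occurrence of $yx$ is reduced first. Two occurrences cannot overlap, so consider $u=a\,yx\,b\,yx\,d$. By induction, (3.1) holds for all smaller paths. Both choices then give
$$
C(aSbSd)+g\,C(a)C(bSd)+g\,C(aSb)C(d)+g^2\,C(a)C(b)C(d)\,.
$$
Thus the reduction is a well-defined homomorphism that annihilates $\mathcal I$ and fixes the ordered variables, which proves the claim.

We denote the ordered variables by $C^i$. They are linear coordinates on $\mathfrak g^*$, so the field content is exactly that of (2.2).

### 3.2 Poisson structure

For even paths $a,b$ define
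$$
\begin{aligned}
\{C_{\alpha\beta}(a),C_{\gamma\delta}(b)\}={}&\delta_{\gamma\beta}\,C_{\alpha\delta}(ab)-\delta_{\alpha\delta}\,C_{\gamma\beta}(ba)\\
&+g\sum_j\Bigg(\sum_{\substack{a=a'x_ja''\\ b=b'y_jb''}}-\sum_{\substack{a=a'y_ja''\\ b=b'x_jb''}}\Bigg)C_{\alpha\delta}(a'b'')\,C_{\gamma\beta}(b'a'')\,.
\end{aligned}\tag{3.2}
$$
The inner sums run over all occurrences of the indicated arrows. The paths $a',a'',b',b''$ may have length zero.

*Formula (3.2) defines a Poisson bracket on $\mathcal P$, and $\mathcal I$ is a Poisson ideal.*

**Matrix realizations.** We may assume $g\neq0$, the case $g=0$ being immediate. Take a finite-dimensional space $V=\bigoplus_jV_j$, with $\epsilon_j$ acting as the projector on $V_j$. Consider the space of linear maps
$$
X:V_j\to V_{j+1}\,,\qquad Y:V_{j+1}\to V_j\,,\qquad v:\mathbb K^N\to pV\,,\qquad w:pV\to\mathbb K^N\,.
$$
Give it the canonical brackets, for entries of conjugate blocks,
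$$
\{X_{mn},Y_{m'n'}\}=g\,\delta_{mn'}\delta_{nm'}\,,\qquad\{v_{m\beta},w_{\gamma n}\}=\delta_{mn}\delta_{\beta\gamma}\,.
$$
By the Leibniz rule, the functions $C(f)=w\,f(X,Y)\,v$ satisfy (3.2). The first line comes from $\{v,w\}$ and the second from $\{X,Y\}$.

An element of $\mathcal P$ that vanishes in all such realizations is zero. Indeed, prescribe arbitrary matrices $C(u)$ for the even paths of length at most $L$. Let $V$ be $Fp\otimes\mathbb K^N$ modulo paths longer than $L$, and let $X,Y$ act by left multiplication. Put $v(\zeta)=p\otimes\zeta$ and $w(u\otimes\zeta)=C(u)\zeta$. Then $w\,u(X,Y)\,v$ takes the prescribed values.

Antisymmetry and the Jacobi identity hold in every realization, so they hold in $\mathcal P$.

**The constraints.** In a realization, $R(a,b)=w\,a\,\mu\,b\,v$, where
$$
\mu=YX-XY-c-g\sum_j\epsilon_j\,vw\,\epsilon_j\,.\tag{3.3}
$$
For block-diagonal $\eta$, the function $\mathrm{tr}(\eta\mu)$ generates
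$$
\delta X=g[\eta,X]\,,\qquad\delta Y=g[\eta,Y]\,,\qquad\delta v=g\,\eta v\,,\qquad\delta w=-g\,w\eta\,.
$$
Every $C(f)$ is invariant under these transformations. Hence the derivation $D=\{C_{\gamma\delta}(f),\,\cdot\,\}$ annihilates $\mu$, and
$$
DR(a,b)=D(wa)\,\mu\,bv+wa\,\mu\,D(bv)\,.
$$
On the basic variables, $D$ acts by
$$
Dv_{m\beta}=-\delta_{\gamma\beta}(fv)_{m\delta}\,,\qquad D(Y_j)_{mn}=g\sum_{f=f'x_jf''}(f''v)_{m\delta}(wf')_{\gamma n}\,,
$$
and similarly on $w$ and $X$. So each column of $D(bv)$ is a combination of columns of matrices $b'v$. The coefficients are constants or entries of $C$, and they do not depend on the realization. The same is true for the rows of $D(wa)$.

Consequently $DR(a,b)$ equals one fixed element of $\mathcal I$ in every realization, and therefore in $\mathcal P$. This completes the proof.

### 3.3 Action and locality

We have obtained a Poisson bivector $\pi^{ij}(C)=\{C^i,C^j\}$ on $\mathfrak g^*$. It is computed by writing (3.2) and reordering with (3.1), which takes finitely many steps. Model C is the corresponding Poisson sigma-model [14]:
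$$
\begin{gathered}
S=\int C^i\,d\omega_i-\tfrac12\pi^{ij}(C)\,\omega_i\,\omega_j\,,\\
d\omega_k=\tfrac12\partial_k\pi^{ij}(C)\,\omega_i\,\omega_j\,,\qquad dC^i=\pi^{ij}(C)\,\omega_j\,.
\end{gathered}\tag{3.4}
$$
Each extra factor of $C$ in (3.1) and (3.2) comes with a factor of $g$, so $\pi=\pi_1+g\pi_2+g^2\pi_3+\cdots$ with $\pi_n$ of degree $n$. At $g=0$ the constraints say that $C$ descends to $A$. Thus $\pi_1$ is the Lie–Poisson structure of $\mathfrak g$, and (3.4) deforms (2.2). In particular, for $\nu=0$ the vacuum $AdS_2$ and the equations linearized around it are unchanged.

**Locality.** Assign to an even path $u$ the spin $s(u)=1+\frac12\,\mathrm{length}(u)$. On $\mathrm{Mat}[\lambda]$ this is the usual filtration by spin. Every term of (3.2) has total spin $s(a)+s(b)-1$, and (3.1) never increases the total spin. Hence every monomial $C(f_1)\cdots C(f_n)$ in $\{C(a),C(b)\}$ satisfies
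$$
s(f_1)+\dots+s(f_n)\le s(a)+s(b)-1\,.\tag{3.5}
$$
Two gauge fields of spins $s_1,s_2$ thus couple to at most $s_1+s_2-1$ zero-forms. By Section 2.1, a vertex with $n$ zero-forms carries at most $s_1+s_2-1-n$ derivatives of the matter fields. This implies perturbative locality in the sense of [1, 7], which requires finitely many derivatives for fixed external legs.

### 3.4 Backreaction

Take $\ell=4$ and $N=1$. For $i=0,2$ put
$$
n_i=C(\epsilon_i)\,,\qquad q_i=C(xy\epsilon_i)\,,\qquad h_i=\tfrac12(q_i+\sigma_in_i)+\tfrac g4n_i^2\,.
$$
Define the dilaton and the two matter scalars by
$$
\Phi=h_0+h_2\,,\qquad\varphi=n_0-n_2\,,\qquad\chi=h_0-h_2\,.
$$
At $g=0$ these are $C(h)$, $C(k)$ and $C(hk)$. Appendix A derives the exact brackets
$$
\begin{aligned}
\{\Phi,C(x^my^n\epsilon_j)\}&=\tfrac12(m-n)\,C(x^my^n\epsilon_j)\,,\\
\{C(e_+),C(e_-)\}&=\Phi+\big(\nu+\tfrac g2\varphi\big)\chi\,.
\end{aligned}\tag{3.6}
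$$
The first says that local Lorentz symmetry acts linearly to all orders. The second says that the parameter $\nu$ of Model A is shifted by a matter field.

From now on we set $\nu=0$. Use $\Phi,\chi$ as coordinates in place of $C(h),C(hk)$, and let $\varpi,e^\pm$ be the one-forms conjugate to $\Phi,C(e_\pm)$. The terms of the Lagrangian containing only these one-forms are
$$
\Phi\,d\varpi+C(e_+)\,(de^+-\varpi e^+)+C(e_-)\,(de^-+\varpi e^-)-e^+e^-\big(\Phi+\tfrac g2\varphi\chi\big)\,.
$$
This is JT gravity with a matter potential. As usual in JT gravity, the matter source appears in the equations for the dilaton:
$$
\begin{aligned}
d\Phi&=e^+C(e_+)-e^-C(e_-)+\dots\,,\\
dC(e_\pm)\pm\varpi\,C(e_\pm)&=\pm e^\mp\big(\Phi+\tfrac g2\varphi\chi\big)+\dots\,,
\end{aligned}
$$
where the dots contain the other one-forms.

We call a formal change of coordinates *local* if, at each order, every new coordinate depends on finitely many old ones.

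*For every $\lambda$ and $g\neq0$, no local change of coordinates tangent to the identity removes the terms quadratic in matter from the brackets of $\Phi$ and $C(e_\pm)$.*

To see this, restrict the quadratic part of the bracket to $\mathfrak{sl}_2$ and project its values on $M=S^2(\mathrm{Mat}[\lambda]k)$. By (3.6), the resulting Chevalley–Eilenberg cocycle is
$$
\zeta(h,e_\pm)=0\,,\qquad\zeta(e_+,e_-)=\tfrac g2\,k\cdot hk\,.
$$
Suppose $\zeta=\delta f$ for some $f:\mathfrak{sl}_2\to M$. We may take $f$ of weight zero under $h$. Then $0=\delta f(h,e_+)=-e_+\cdot f(h)$.

On leading symbols, $e_+$ acts on $M$ as multiplication by $2(e_+\otimes1+1\otimes e_+)$ in the tensor square of (2.3). That ring is an integral domain, so $f(h)=0$. It follows that
$$
\tfrac g2\,k\cdot hk=e_+\cdot f(e_-)-e_-\cdot f(e_+)\,.
$$
Evaluate this quadratic polynomial on an invariant functional equal to $1$ on both $k$ and $hk$, which exists by Section 2.1. The left-hand side gives $g/2$ and the right-hand side gives zero, a contradiction.

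## 4 Relation to Models A and B

In this section $\lambda\neq0$ and $\nu=0$.

We call vertices *single-trace* if they are given by multilinear maps independent of $N$, with matrix factors multiplied in the order of the arguments. This is the $A_\infty$ setting of [1], to which both Models A and B belong. Model C is single-trace as well, since its bracket is a sum of terms $(C\cdots C)_{\alpha\delta}(C\cdots C)_{\gamma\beta}$.

We need the following facts about Hochschild cohomology, established in Appendix B:
$$
\mathrm{RHom}_{A^e}(A,-)\simeq A\otimes^L_{A^e}(-)[-2]\,,\qquad HH^0(A)=\mathbb K\,,\qquad HH^1(A)=0\,.\tag{4.1}
$$

### 4.1 Model B and uniqueness

**Removing the doubling.** Take $\ell=2$, $N=2$, and label the matrix indices by $0,2\in\mathbb Z_4$. Let $|u|$ be the number of $x$'s minus the number of $y$'s in $u$. The involution
$$
C_{\alpha\beta}(u)\to(-1)^{(|u|-\alpha+\beta)/2}\,C_{\alpha\beta}(u)
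$$
preserves (3.1) and (3.2). On its fixed locus, identify $C_{\alpha\beta}(u)$ with $C(\epsilon_\alpha u\epsilon_\beta)$. A term in the second line of (3.2) then survives exactly when the two contracted arrows lift to a conjugate pair in the quiver with four vertices. So (3.1) and (3.2) reduce to the formulas for $\ell=4$, $N=1$, and the minimal model is a consistent truncation of the doubled one.

**Uniqueness.** *Let $A$ be $\mathrm{Mat}[\lambda]$ or $\mathrm{Mat}[\lambda]\rtimes\mathbb Z_2$. Let $\pi'=\pi_1+\pi'_2+\cdots$ be a formal single-trace Poisson structure whose components are polynomials at each order. Then a local single-trace change of coordinates, tangent to the identity, brings $\pi'$ to the Poisson structure of Model C for a unique $g$.*

Consider local single-trace $m$-vector fields of degree $n$ in $C$, with differential $[\pi_1,\,\cdot\,]$. They are cyclic words with $n$ zero-forms and $m$ one-forms, and locality means that their coefficients lie in $\mathrm{Hom}(A^{\otimes m},A^{\otimes n})$. They form the $\mathbb Z_n$-invariant part of the higher Hochschild complex of [13]. That complex is the bar complex for
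$$
\mathrm{Ext}^m_{(A^e)^{\otimes n}}\big(A^{\otimes n},A^{\otimes n}\big)\,,
$$
where the $i$-th copy of $A^e$ acts on the adjacent sides of the $i$-th and $(i+1)$-th factors of the second argument, cyclically.

Applying (4.1) to one copy of $A^e$ merges two neighbouring factors into $A\otimes_AA=A$ and shifts the degree by two. After $n-1$ steps we obtain
$$
HH^{\,m-2(n-1)}(A)\,.
$$
For bivectors, $m=2$, this is $\mathbb K$ when $n=2$ and zero when $n\ge3$.

The class of $\pi_2$ is nonzero. For $\ell=4$ this was shown in Section 3.4. For $\ell=2$, a primitive of $\pi_2$ at $N=2$ could be averaged over the involution and restricted to its fixed locus. It would give a primitive for $\ell=4$, which does not exist.

Hence $[\pi_2']=g[\pi_2]$ for a unique $g$. Suppose that $\pi'$ and $\pi$ agree below order $n$. By the Jacobi identity, their difference at order $n$ is a cocycle. It is exact, by the choice of $g$ if $n=2$ and by the vanishing above if $n\geq3$. The flow of its primitive removes the difference without changing lower orders. Induction on $n$ completes the proof.

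Model B is a single-trace Poisson structure for $A=\mathrm{Mat}[\frac12]$, taken at $N=2$. Its kernels contain no contractions between zero-forms [1, 5], so polynomial one-forms couple to finitely many components of $C$ at each order. Model B is therefore equivalent to Model C with $\ell=2$, $N=2$, $\lambda=1/2$, for one value of $g$.

### 4.2 An action for Model A

Let $A=\mathrm{Mat}[\lambda]\rtimes\mathbb Z_2$ and $g\neq0$. Model A has a one-form $\Omega$ and a zero-form $B$, both valued in $\mathfrak g$. We use only that it is a formally consistent single-trace system of the form
$$
d\Omega=\Omega\star\Omega+\phi_1(\Omega,\Omega)\star B+O(B^2)\,,\qquad dB=\Omega\star B-B\star\Omega+O(B^2)\,,\tag{4.2}
$$
where $\phi_1$ is the first-order term in $\nu$ of the product of $\mathcal A[\lambda,\nu]$.

Let $T$ be a trace on $A$, extended to $\mathfrak g$ by the matrix trace. Evaluate the cubic vertex $\mathcal V_3(\omega,\omega,C)$ of Model C at $C=T$. The result is $\kappa_T(\omega,\omega)$, where $\kappa_T$ is a Hochschild two-cocycle of $A$. Appendix C shows that
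$$
T\mapsto[\kappa_T]\ \text{ is an isomorphism from the space of traces onto }HH^2(A)\,.\tag{4.3}
$$
It also shows that the trace $T_1$ with $[\kappa_{T_1}]=[\phi_1]$ satisfies $T_1(1)=0$ and $T_1(k)=2/g$.

*There is a formal single-trace map*
$$
\omega=\Omega+\sum_{n\ge1}\omega_{(n)}(\Omega,B)\,,\qquad C=\sum_{n\ge1}C_{(n)}(B)\,,\qquad C_{(1)}=T_1(B\star\,\cdot\,)\,,\tag{4.4}
$$
*with $\omega_{(n)}$ and $C_{(n)}$ of degree $n$ in $B$, that intertwines the homological vector fields $Q_A$ and $Q_C$ of Models A and C.*

**The complex.** Consider multilinear maps with $n$ arguments $B$ and $m$ arguments $\Omega$, in any order, with values in a bimodule $M$. Let $\delta$ be the differential defined by the bilinear vertices. This complex is $\mathrm{Hom}_{A^e}(\mathrm{Bar}^{\otimes_A(n+1)},M)$, where $\mathrm{Bar}$ is the bar resolution of $A$.

Since $\mathrm{Bar}^{\otimes_A(n+1)}$ is again a free resolution of $A$, the cohomology is $HH^m(A,M)$. Setting $B=1$ is the comparison map between the two resolutions, so it computes the class of a cocycle. By (4.1), we also have
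$$
HH^1(A,A^*)=HH_1(A)^*\simeq HH^1(A)^*=0\,.
$$

**Induction.** For a trial map $f$, let $\mathcal E=Q_Af^*-f^*Q_C$, with components $\mathcal E^\omega$ and $\mathcal E^C$. It satisfies $Q_A\mathcal E+\mathcal EQ_C=0$. Suppose both components are $O(B^n)$. We remove their terms of order $n$ in three steps.

1. The identity applied to $C$ gives $\delta\mathcal E^C_n=0$. Since $HH^1(A,A^*)=0$, a choice of $C_{(n)}$ cancels $\mathcal E^C_n$.
2. The identity applied to $\omega$ now gives $\delta\mathcal E^\omega_n=0$. We may still add to $C_{(n)}$ a cocycle $T_n(B^{\star n}\star\,\cdot\,)$, with $T_n$ any trace. This shifts the class of $\mathcal E_n^\omega$ by $-[\kappa_{T_n}]$. By (4.3), we can make the class vanish.
3. A choice of $\omega_{(n)}$ then cancels $\mathcal E^\omega_n$. It changes $\mathcal E^C$ only at higher orders.

The induction starts from $\omega=\Omega$, $C=0$. There $\mathcal E^\omega_1=\phi_1(\Omega,\Omega)\star B$, which selects the trace $T_1$. This proves (4.4).

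**The action.** *For $\lambda\notin\mathbb Z$, the Euler–Lagrange equations of*
$$
S_A[\Omega,B]=S\big[\omega(\Omega,B),C(B)\big]=\int T_1\big(B\star(d\Omega-\Omega\star\Omega)\big)+O(B^2)\tag{4.5}
$$
*are perturbatively equivalent to (4.2).*

First, the form $T_1(ab)$ is non-degenerate. The trace $T_1$ vanishes on $\mathrm{Mat}[\lambda]=\mathbb K\oplus[\mathfrak{sl}_2,\mathrm{Mat}[\lambda]]$, so it pairs $\mathrm{Mat}[\lambda]$ with $\mathrm{Mat}[\lambda]k$. The elements $a\in\mathrm{Mat}[\lambda]$ with $T_1(abk)=0$ for all $b\in\mathrm{Mat}[\lambda]$ form a two-sided ideal, which is proper because $T_1(k)\neq0$. The ideal is zero, since $\mathrm{Mat}[\lambda]$ is simple for $\lambda\notin\mathbb Z$ [15].

Next, let $\mathcal R=(\mathcal R^\Omega,\mathcal R^B)$ be the differences of the two sides in (4.2). Because (4.4) intertwines $Q_A$ and $Q_C$, the field equations of Model C evaluated on its image are the Jacobian of (4.4) applied to $\mathcal R$. Introduce a formal coupling $t$ by rescaling $B\to tB$ and $S_A\to S_A/t$. Then
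$$
\delta S_A=\int T_1\big(\delta B\star\mathcal R^\Omega+\delta\Omega\star\mathcal R^B\big)+O(t)\,,
$$
where the corrections are also linear in $\mathcal R$.

Thus $\mathcal R=0$ implies $\delta S_A=0$. Conversely, let $\delta S_A=0$ for fields that are power series in $t$. The lowest nonzero coefficient of $\mathcal R$ would lie in the kernel of the form $T_1(ab)$, so $\mathcal R=0$.

Unlike the BF action for the Lax pair given in [1], the functional (4.5) reproduces the nonlinear equations themselves. The map (4.4) is not local, because each $T_1(B\star a)$ involves infinitely many components of $B$. At leading order it also exchanges the twisted and untwisted sectors of the zero-form. It is therefore a formal relation between the two systems, and does not identify their particle interpretations.

## 5 Conclusion

We have constructed a perturbatively local action for two-dimensional higher-spin gravity with backreacting matter, for every $\lambda$ and with the minimal field content. The whole Poisson structure is contained in (3.1) and (3.2). In particular, a local interacting bulk theory now exists at the values $\lambda=0,1$ singled out by SYK models.

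**Model C vs A and B.** Model B is equivalent to the member $\lambda=1/2$ of the doubled family. Model A arises by a non-local pull-back, from which it inherits an action. The uniqueness result shows that, for $\lambda\neq0$, locality leaves a single coupling constant in the single-trace sector.

**Exceptional values of $\lambda$.** Existence, locality and nontriviality hold for all $\lambda$. Our proofs of uniqueness and of the map (4.4) need $\lambda\neq0$, and the action for Model A needs $\lambda\notin\mathbb Z$. We do not know whether these restrictions can be lifted.

**Correlation functions.** We have not computed boundary correlators, so duality with a specific SYK model remains conjectural. Locality holds vertex by vertex, as in Model B. The discrete tower of masses is selected by a choice of functional class for the zero-form [2, 6]. Whether the interactions preserve that class, and whether the sums over infinitely many gauge-field components converge, are open questions.

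**Quantization.** The function (3.3) is the moment map of a framed cyclic quiver. Quantum Hamiltonian reduction, along the lines of [11, 12], is thus a natural route to quantizing the target space.

## A Gravitational brackets

**Lorentz generator.** In a matrix realization with $N=1$, put
$$
\Theta=XY+YX+\sum_j(\sigma_j+\sigma_{j+1})\epsilon_j\,,\qquad m_j=\mathrm{tr}(YX\epsilon_j)=\mathrm{tr}(XY\epsilon_{j+1})\,.
$$
In $\mathrm{tr}(\mu\Theta)$ the terms quartic in $X,Y$ cancel. The coefficient of $m_j$ is $\sigma_j-\sigma_{j+2}-c_j-c_{j+1}=-2$. Hence
$$
\mathrm{tr}(\mu\Theta)=-2\,\mathrm{tr}(XY)-g\,C(\Theta)+\text{const}\,.
$$
Take the bracket of this identity with $C(f)$. The left-hand side gives $\mathrm{tr}(\mu\{\Theta,C(f)\})$, which is a fixed linear combination of constraints $R(a,b)$, as in Section 3.2. On the right, $\{\mathrm{tr}XY,X\}=-gX$ and $\{\mathrm{tr}XY,Y\}=gY$. Therefore
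$$
\{C(\Theta),C(x^my^n\epsilon_j)\}=2(m-n)\,C(x^my^n\epsilon_j)\mod\mathcal I\,.
$$
By (3.1), $C(yx\epsilon_i)=q_i+c_in_i+gn_i^2$, so $C(\Theta)=4\Phi+n_0+n_2$. Since $n_0+n_2$ is central, the first line of (3.6) follows.

**Transvections.** Formula (3.2) gives
$$
\{C(x^2),C(y^2)\}=C(x^2y^2)-C(y^2x^2)+g\sum_{i=0,2}\Big[n_iq_{i+2}+n_{i+2}\,(q_i+c_in_i+gn_i^2)\Big]\,.
$$
Reordering at an odd vertex produces no correction in $g$. The nonlinear part of $C(y^2x^2\epsilon_i)$ is therefore
$$
g\big[2n_iq_i+(2c_i+c_{i+1})n_i^2\big]+g^2n_i^3\,.
$$
The linear terms reproduce (2.1), so
$$
\begin{aligned}
8\{C(e_+),C(e_-)\}={}&8\,C\big((1+\nu k)h\big)+g^2\varphi^2(n_0+n_2)\\
&+g\Big[2\varphi(q_0-q_2)-(c_0+c_2)n_0n_2+(2c_0+c_1)n_0^2+(2c_2+c_3)n_2^2\Big]\,.
\end{aligned}
$$
Now substitute
$$
q_i=2h_i-\sigma_in_i-\tfrac g2n_i^2\,,\qquad C\big((1+\nu k)h\big)=\Phi+\nu\chi-\tfrac g4\big[(1+\nu)n_0^2+(1-\nu)n_2^2\big]\,.
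$$
The cubic terms cancel. The coefficients of $gn_0^2$, $gn_2^2$ and $gn_0n_2$ are, respectively,
$$
2c_0+c_1-2\sigma_0-2-2\nu\,,\qquad 2c_2+c_3-2\sigma_2-2+2\nu\,,\qquad 2\sigma_0+2\sigma_2-c_0-c_2\,.
$$
All three vanish by (2.5). What remains is $8(\Phi+\nu\chi)+4g\varphi\chi$, which gives the second line of (3.6).

## B Hochschild cohomology and traces

The algebra $H$ is a deformed preprojective algebra of a connected non-Dynkin quiver [8]. Such algebras are 2-Calabi–Yau [16]. More precisely, $H$ has a self-dual resolution of length two by finitely generated projective bimodules, whose generators correspond to the vertices, the arrows and the relations $r\epsilon_j$. This implies the first formula of (4.1) for $H$ [17].

For odd $j$ we have $2\lambda\epsilon_j=y_jx_j-x_{j-1}y_{j-1}\in HpH$. So for $\lambda\ne0$ the algebra $A=pHp$ is Morita equivalent to $H$. The two algebras then share the Calabi–Yau property, their Hochschild cohomology and their traces.

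**Cohomology.** The inner derivation $\mathrm{ad}_E$ acts trivially on cohomology, so only cochains of weight zero matter. Let $P=\bigoplus_j\mathbb K[E]\epsilon_j$ and define $\nabla:P\to P$ by
$$
(\nabla u)_j=u_j(E)-u_{j-1}(E-1)\,.
$$
The map $\nabla$ is onto, and its kernel is $\mathbb K\cdot1$.

The weight-zero complex is $P\to P\oplus P\to P$. A one-cochain is given by $Dx_j=x_jf_j(E)$ and $Dy_j=f'_j(E)y_j$. The first differential sends $u$ to
$$
f_j=-f'_j=(\nabla u)_{j+1}(E+1)\,.
$$
The second sends $(f,f')$ to
$$
D(r)=\nabla W\,,\qquad W_j=(E+1-\sigma_{j+1})(f_j+f_j')\,.
$$
Here $W$ ranges over the subspace $P_0$ of tuples with $W_j(\sigma_{j+1}-1)=0$. We have $P=P_0\oplus\mathbb K^\ell$, where $\mathbb K^\ell$ denotes the constant tuples, and $\nabla$ is injective on $P_0$. It follows that $HH^0=\mathbb K$, $HH^1=0$ and
$$
HH^2=P/\nabla P_0\simeq\nabla\mathbb K^\ell=\Big\{\delta c\in\mathbb K^\ell:\ \sum_j\delta c_j=0\Big\}\,.
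$$
The class $\delta c$ is that of the first-order deformation $c\to c+\delta c$, of $H$ and of $pHp$ alike.

**Traces.** Elements of nonzero weight are commutators with $E$. The commutators of weight zero are spanned by $[x_jf(E),y_j]$ and $[f(E)y_j,x_j]$, and these span $\nabla P_0$. Traces are therefore the functionals on $P/\nabla P_0$.

So a trace is uniquely specified by the numbers $t_j=T(\epsilon_j)$ modulo a common constant, and these can be arbitrary. The constant is fixed by $\sum_jc_jt_j=0$, which follows from $T(r)=0$.

## C The cubic vertex evaluated on a trace

Let $\ell=4$. For ordered even paths $a,b$, the element $\kappa_T(a,b)\in A$ is the coefficient of $\delta_{\gamma\beta}$ in the linearization of $g\pi_2$ at $C=T$. It has two contributions:

- Each quadratic term $g\,C(u)C(u')$ produced by reordering $C(ab)$ contributes $g\big(T(u)u'+uT(u')\big)$.
- The second line of (3.2) contributes $\pm g\,a'b''\,T(b'a'')$.

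Since $\pi_1$ vanishes at $C=T$, the identity $[\pi_1,\pi_2]=0$ for all $N$ shows that $\kappa_T$ is a Hochschild cocycle. Thus
$$
a\circ b=ab+z\,g^{-1}\kappa_T(a,b)\,,\qquad z^2=0\,,
$$
is an associative product. We now identify this deformation of $A$.

For even $i$ put $u_i=xy\epsilon_i$, $\xi_i=x^2\epsilon_i$, $\eta_i=\epsilon_iy^2$ and $\tau_i=T(u_i)$. Together with the idempotents, these generate $A$, with the defining relations
$$
\begin{aligned}
u_{i+2}\,\xi_i&=\xi_i(u_i+c_i+c_{i+1})\,,&\xi_i\eta_i&=u_{i+2}(u_{i+2}-c_{i+1})\,,\\
\eta_i\,u_{i+2}&=(u_i+c_i+c_{i+1})\eta_i\,,&\eta_i\xi_i&=(u_i+c_i)(u_i+c_i+c_{i+1})\,\epsilon_i\,.
\end{aligned}\tag{C.1}
$$
Products with idempotents are not deformed. The two rules above give
$$
\begin{aligned}
u_i\circ u_i&=u_i^2+z\,(\tau_i\epsilon_i-t_iu_i)\,,\\
\xi_i\circ u_i&=\xi_iu_i\,,\\
u_{i+2}\circ\xi_i&=u_{i+2}\xi_i+z\,(t_i-t_{i+2})\,\xi_i\,,\\
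\xi_i\circ\eta_i&=\xi_i\eta_i+z\,\big[t_iu_{i+2}+(\tau_i+c_it_i)\epsilon_{i+2}\big]\,.
\end{aligned}
$$
The trace property on $H$ gives $\tau_{i+2}=\tau_i+c_it_i+c_{i+1}t_{i+1}$. Using it, we find
$$
\xi_i\circ\eta_i=u_{i+2}\circ u_{i+2}-c_{i+1}u_{i+2}+z\big[(t_i+t_{i+2})u_{i+2}-c_{i+1}t_{i+1}\epsilon_{i+2}\big]\,.
$$
Define
$$
\tilde u_i=u_i+z\,t_{i-1}\epsilon_i\,,\qquad\tilde c_j=c_j+z\,(2t_j-t_{j-1}-t_{j+1})\,.
$$
The formulas above say that the first line of (C.1) holds for the product $\circ$, with $u,c$ replaced by $\tilde u,\tilde c$. The second line follows from the first: multiply it on the left by $\xi_i$, which is injective on $\epsilon_iA$, and use associativity.

The deformed algebra is therefore $pHp$ with parameters $\tilde c$. In other words, $[\kappa_T]$ is the class of
$$
\delta c_j=g\,(2t_j-t_{j-1}-t_{j+1})\,.\tag{C.2}
$$
This is the affine Cartan matrix of type $\widehat A_3$. It maps $\mathbb K^4$ modulo constants bijectively onto the vectors with zero sum. Together with Appendix B, this proves (4.3).

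Finally, $[\phi_1]$ corresponds to $\partial_\nu c=(2,0,-2,0)$. At $\nu=0$, the solution of (C.2) with $\sum_jc_jt_j=0$ is $(t_j)=g^{-1}(1,0,-1,0)$. Hence $T_1(1)=t_0+t_2=0$ and $T_1(k)=t_0-t_2=2/g$, in agreement with the shift $\nu\to\nu+\frac g2\varphi$ in (3.6).

## References

[1] X. Bekaert, A. Sharapov and E. Skvortsov, *Higher-spin Poisson sigma models and holographic duality for SYK models*, arXiv:2509.19964.

[2] K. Alkalaev and X. Bekaert, *Towards higher-spin AdS$_2$/CFT$_1$ holography*, arXiv:1911.13212.

[3] K. Alkalaev and X. Bekaert, *On BF-type higher-spin actions in two dimensions*, arXiv:2002.02387.

[4] A. Sharapov and E. Skvortsov, *Formal higher spin gravities*, arXiv:1901.01426.

[5] A. Sharapov, E. Skvortsov and R. Van Dongen, *Chiral higher spin gravity and convex geometry*, arXiv:2209.01796; *Strong homotopy algebras for chiral higher spin gravity via Stokes theorem*, arXiv:2312.16573.

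[6] X. Bekaert and M. Pannier, *Higher-spin gravity in two dimensions with vanishing cosmological constant*, arXiv:2604.08093.

[7] A. Sharapov and E. Skvortsov, *Algebra and geometry of higher-spin interactions*, arXiv:2612.39813; *On a reasonably local higher-spin gravity dual to Chern–Simons vector-models*, arXiv:2612.45475.

[8] W. Crawley-Boevey and M. Holland, *Noncommutative deformations of Kleinian singularities*, Duke Math. J. 92 (1998) 605.

[9] H. Nakajima, *Instantons on ALE spaces, quiver varieties, and Kac–Moody algebras*, Duke Math. J. 76 (1994) 365.

[10] M. Van den Bergh, *Double Poisson algebras*, Trans. Amer. Math. Soc. 360 (2008) 5711; R. Bocklandt and L. Le Bruyn, *Necklace Lie algebras and noncommutative symplectic geometry*, arXiv:math/0010030.

[11] K. Costello, *Holography and Koszul duality: the example of the M2 brane*, arXiv:1705.02500.

[12] N. Guay, *Affine Yangians and deformed double current algebras in type A*, Adv. Math. 211 (2007) 436; P. Etingof, D. Kalinov and E. Rains, *New realizations of deformed double current algebras and Deligne categories*, arXiv:2005.13604; D. Gaiotto, M. Rapčák and Y. Zhou, *Deformed double current algebras, matrix extended $\mathcal W_\infty$ algebras, coproducts, and intertwiners from the M2-M5 intersection*, arXiv:2309.16929.

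[13] M. Kontsevich, A. Takeda and Y. Vlassopoulos, *Pre-Calabi-Yau algebras and topological quantum field theories*, arXiv:2112.14667; *Smooth Calabi-Yau structures and the noncommutative Legendre transform*, arXiv:2301.01567.

[14] N. Ikeda, *Two-dimensional gravity and nonlinear gauge theory*, arXiv:hep-th/9312059; P. Schaller and T. Strobl, *Poisson structure induced (topological) field theories*, arXiv:hep-th/9405110.

[15] B. Feigin, *The Lie algebras $\mathfrak{gl}(\lambda)$ and cohomologies of Lie algebras of differential operators*, Russian Math. Surveys 43 (1988) 169.

[16] W. Crawley-Boevey and Y. Kimura, *On deformed preprojective algebras*, J. Pure Appl. Algebra 226 (2022) 107130.

[17] M. Van den Bergh, *A relation between Hochschild homology and cohomology for Gorenstein rings*, Proc. Amer. Math. Soc. 126 (1998) 1345.
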